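\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{transfertheorem}{Theorem \ref{transfer}}

\renewcommand{\phi}{\varphi}
\newcommand{\pp}{\textnormal{pp}}
\newcommand{\Zg}{\textnormal{Zg}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\st}{\ \vert\ }
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\CB}{CBrank}
\DeclareMathOperator{\Clop}{Clop}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ann}{ann}

\title{A Boolean Quotient of the Lattice of pp Formulae over a Pr\"ufer Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
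We give a short proof of Gregory's theorem that four conditions on a Pr\"ufer domain are equivalent: its lattice of pp-$1$-formulae has breadth; that lattice has m-dimension; there is no superdecomposable pure-injective module; the extended positive cone of the value group has m-dimension. We also recover the equality of the breadth with the m-dimension of the cone. The key is a homomorphism from the lattice of pp-$1$-formulae onto the Boolean algebra generated by the cone. No reduction to B\'ezout domains is needed. The same description of the lattice gives a direct proof of Gregory's transfer theorem.
\end{abstract}

\maketitle

\tableofcontents

\noindent
A Pr\"ufer domain $R$ is a domain which is locally a valuation domain. Its non-zero finitely generated fractional ideals form a lattice ordered abelian group, the value group $\Gamma(R)$. Building on work of Puninski and Toffalori \cite{PT} on B\'ezout domains, Gregory \cite{Gre} showed that this group controls the lattice $\pp^1_R$ of pp-$1$-formulae, the Ziegler spectrum $\Zg(R)$ and the dimensions attached to them. The purpose of this paper is to give simpler proofs of the two principal results of \cite{Gre}. The first is a transfer theorem.

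\begin{transfertheorem}
For Pr\"ufer domains $R$ and $S$ with isomorphic value groups, there are a lattice isomorphism $\lambda:\pp_S^1\to\pp_R^1$ and a homeomorphism $\rho:\Zg(R)\to\Zg(S)$ satisfying $\rho^{-1}(\phi/\psi)=(\lambda\phi/\lambda\psi)$ for all $\phi,\psi\in\pp_S^1$.
\end{transfertheorem}

The second, which is our main concern, involves the extended positive cone $\Gamma(R)^+_\infty$. This is the lattice of finitely generated ideals of $R$ under reverse inclusion.

\begin{maintheorem}
For a Pr\"ufer domain $R$, these four conditions are equivalent.
\begin{enumerate}
\item $\pp^1_R$ has breadth (equivalently, width).
\item $\pp^1_R$ has m-dimension (equivalently, $\Zg(R)$ has Cantor-Bendixson rank).
\item No pure-injective $R$-module is superdecomposable.
\item $\Gamma(R)^+_\infty$ has m-dimension.
\end{enumerate}
Furthermore, $\br\pp^1_R=\mdim\Gamma(R)^+_\infty$.
\end{maintheorem}

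The equivalence of (1) and (4) for B\'ezout domains is \cite[7.1]{PT}, where the L\"owenheim-Skolem theorem is used to reduce to countable rings. The proof of the full statement in \cite{Gre} first passes to B\'ezout domains, by the transfer theorem and the Jaffard-Kaplansky-Ohm theorem. It then builds two transfinite towers of localisations. It matches one of them with the breadth filtration, using an analysis of the totally ordered intervals of $\pp_R^1$ and a result on Serre subcategories. Superdecomposable modules are produced in two separate cases, one of which rests on Puninski's theorem for valuation rings \cite[12.12]{PunSerial}. Condition (2) is reached through a Cantor-Bendixson analysis of $\Zg(R)$.

We need none of these steps. The lattice $\pp^1_R$ is distributive and is generated by the formulae $a|x$ and $xa=0$, where $a\in\Gamma(R)^+_\infty$. The relations between them are given by one inequality in the value group. Let $X$ be the Boolean space of prime filters of $\Gamma(R)^+_\infty$, so that the Cantor-Bendixson rank of $X$ is the m-dimension of the cone. The proof consists of three observations.
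\begin{itemize}
\item The space of prime filters of $\pp_R^1$ embeds in $X\times X$. This gives (4)$\Rightarrow$(2); see \ref{product}.
\item The relations allow us to make $a|x$ and $xa=0$ complements of each other. This maps $\pp_R^1$ onto the Boolean algebra of clopen subsets of $X$; see \ref{boolean}. That one map gives both (3)$\Rightarrow$(4), in \ref{superdec}, and the lower bound for the breadth.
\item A simple interval of the cone gives two totally ordered intervals of $\pp^1_R$, and this remains true at each stage of the two filtrations. This gives the upper bound for the breadth; see \ref{collapse}.
\end{itemize}
The implications (2)$\Rightarrow$(1)$\Rightarrow$(3) hold over every ring. As in \cite{Gre}, we quote them, together with the two parenthetical reformulations, from the general theory.

Several ingredients are known. Distributivity of $\pp_R^1$ is due to Eklof and Herzog \cite{EH}. The generators and the order criterion, \ref{generators} and \ref{order}, appear in \cite{PT} for B\'ezout domains and in \cite[\S2]{Gre} in general. The description of the points of $\Zg(R)$ by shifting types, \ref{shift}, is a variant of the one in those papers, which goes back to the case of valuation domains \cite{Zie,EH,PunSerial}. We prove all of these afresh. Bounding m-dimension by way of two generating chains and a natural sum of ordinals is an idea of Puninski for serial rings \cite{PunKG}, and \ref{product} is a version of it. The link between order-theoretic and topological scatteredness is classical, see \cite{Mis}, and we regard \ref{stone} as folklore. Atomless Boolean algebras are a familiar source of superdecomposable modules over von Neumann regular rings, compare \cite{Trl}. Finally, matching the two filtrations stage by stage is Gregory's strategy \cite[\S6]{Gre}. What we believe to be new is the Boolean quotient and its use, and the direct argument for \ref{collapse}. No result of \cite{Gre} or \cite{PT} is assumed. We do not revisit the exact computations of Cantor-Bendixson rank for special rings in \cite[\S\S7--8]{Gre}.

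Sections \ref{SPreI} and \ref{SPreII} collect the background, on modules and on dimensions respectively. Section \ref{STransfer} describes $\pp_R^1$ and proves the transfer theorem. Only \ref{test}--\ref{presentation} from that section are needed for the Main Theorem, which is proved in sections \ref{SDist}--\ref{SBreadth}.

\section{Preliminaries I}\label{SPreI}

\noindent
Throughout, $R$ is a Pr\"ufer domain and $\mm$ denotes a maximal ideal of $R$.

\subsection*{Model theory of modules}
General references are \cite{PreBlue} and \cite{PSL}. We write $\wedge$ and $+$ for meet and join in $\pp^1_R$. The solution set $\phi(M)$ of $\phi\in\pp_R^1$ is preserved by all endomorphisms of $M$. So it is a submodule, and it is an $R_\mm$-submodule when $M$ is an $R_\mm$-module. Taking solution sets commutes with direct sums and with localisation.

The \textbf{pp-type} $\pp_M(m)$ of $m\in M$ is the filter of formulae satisfied by $m$. It is proper exactly when $m\neq0$. Every proper filter $p$ is realised in a pure-injective module $N(p)$, its \textbf{hull}. Every $\phi$ has a \textbf{free realisation}, that is, an element of a finitely presented module whose pp-type is generated by $\phi$. In particular, $\phi\leq\psi$ can be tested on finitely presented modules.

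\begin{theorem}\cite[Theorem 3]{War}\label{warfield}
Each finitely presented $R$-module is a summand of a finite direct sum of modules $R/wR$ with $w\in R$.
\end{theorem}

\begin{theorem}\cite[\S\S3--4]{Zie}, \cite[\S4.3]{PSL}\label{pinj}
Let $N$ be a pure-injective module.
\begin{enumerate}
\item If each pp formula true of a tuple $\overline m$ in $N$ is true of $\overline n$, then some endomorphism of $N$ sends $\overline m$ to $\overline n$.
\item If $N$ is indecomposable, then $\End N$ is local and $N\cong N(\pp_N(m))$ for all non-zero $m\in N$.
\item For a proper filter $p$, the hull $N(p)$ is indecomposable if and only if, whenever $\theta_1,\theta_2\notin p$, some $\sigma\in p$ has $\sigma\wedge\theta_1+\sigma\wedge\theta_2\notin p$.
\end{enumerate}
\end{theorem}

A proper filter of a lattice is \textbf{prime} if its complement is closed under finite joins. When $\pp_R^1$ is distributive, the condition in (3) says that $p$ is prime.

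The points of the \textbf{Ziegler spectrum} $\Zg(R)$ are the indecomposable pure-injective modules up to isomorphism. The sets $(\phi/\psi):=\{N\st\phi(N)\nsubseteq\psi(N)\}$ form a basis of its topology.

\subsection*{Value groups}
See \cite[Ch.~III]{FS} for the following. We write $\Gamma:=\Gamma(R)$ additively and put $P:=\Gamma^+_\infty$. The elements of $P$ are the finitely generated ideals of $R$, with $0$ standing for $R$ and $\infty$ for the zero ideal. Thus $a+b$ is the \emph{product} of the ideals $a$ and $b$, while $a\wedge b$ is their sum and $a\vee b$ is their intersection. The lattice $P$ is distributive, and addition distributes over $\wedge$ and $\vee$.

For $r\in R$, let $v(r):=rR\in P$. For $a\in\Gamma^+$ and $b\in P$, let $(b-a)^+:=(b-a)\vee0$, where $\infty-a:=\infty$. The map $a\mapsto aR_\mm$ preserves all these operations and takes values in a chain of principal ideals. An inequality holds in $P$ if and only if it holds after localising at each $\mm$.

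\section{The pp-lattice and the Transfer Theorem}\label{STransfer}

\noindent
For $a\in P$ with generators $r_1,\dots,r_k$, put
\[\delta_a:=\sum_{i=1}^k r_i|x\qquad\text{and}\qquad\kappa_a:=\bigwedge_{i=1}^k xr_i=0.\]
So $\delta_a(M)=Ma$ and $\kappa_a(M)=\ann_M(a)$. The top of $\pp_R^1$ is $\delta_0=\kappa_\infty$ and the bottom is $\delta_\infty=\kappa_0$.

\begin{lemma}\label{test}
We have $\phi\leq\psi$ if and only if $\phi(M)\subseteq\psi(M)$ for all modules $M=R_\mm/wR_\mm$ with $\mm$ maximal and $w\in R$. The lattice $\pp^1_R$ is distributive, and $\delta:P^{op}\to\pp^1_R$ and $\kappa:P\to\pp_R^1$ are lattice homomorphisms.
\end{lemma}
\begin{proof}
By \ref{warfield}, $\phi\leq\psi$ can be tested on the modules $R/wR$, and inclusions of submodules can be tested locally. This proves the first claim. The $R_\mm$-submodules of $M=R_\mm/wR_\mm$ form a chain, so $\pp^1_R$ embeds in a product of chains. Finally, $\delta_a(M)$ and $\kappa_a(M)$ are monotone functions of $aR_\mm$, and an order preserving map between chains preserves meets and joins.
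\end{proof}

\begin{lemma}\label{generators}
The formulae $\delta_a$ and $\kappa_a$, for $a\in P$, generate $\pp^1_R$ as a lattice.
\end{lemma}
\begin{proof}
By \ref{warfield}, each $\phi$ has a free realisation $(r_i+w_iR)_i\in\bigoplus_{i=1}^kR/w_iR$. Hence $\phi$ is a sum of formulae $\exists y\,(x=yr\wedge yw=0)$. Such a formula is $\delta_\infty$ if $r=0$. If $r\neq0$, it is $\delta_{v(r)}\wedge\kappa_{(v(w)-v(r))^+}$, as we may check on $R_\mm$-modules. Indeed, if $w=rs$ with $s\in R_\mm$, then both formulae say $r|x\wedge xs=0$. Otherwise $r\in wR_\mm$ and both say $x=0$.
\end{proof}

\begin{lemma}\label{order}
For $a,b,c,d\in P$, we have $\delta_c\wedge\kappa_d\leq\delta_b+\kappa_a$ if and only if
\begin{equation}\tag{$*$}\label{star}
(a+b)\wedge(c+d)\leq a+c.
\end{equation}
\end{lemma}
\begin{proof}
Both conditions can be tested locally, so let $R$ be a valuation domain. Then \eqref{star} says that $b\leq c$ or $d\leq a$. In either case the inequality of formulae is clear.

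Suppose instead that $c<b$ and $a<d$. Let $M$ be the quotient of $R$ by the product of the ideals $c$ and $d$, and let $m\in M$ be the image of a generator of $c$. Then $m$ satisfies $\delta_c\wedge\kappa_d$. It does not satisfy $\delta_b$, since $c<b\wedge(c+d)$. It does not satisfy $\kappa_a$, since $a+c<c+d$. As $M$ is uniserial, $m\notin\delta_b(M)+\kappa_a(M)$.
\end{proof}

These lemmas amount to a presentation of $\pp_R^1$.

\begin{proposition}\label{presentation}
Let $K$ be a bounded distributive lattice, and let $\delta':P^{op}\to K$ and $\kappa':P\to K$ be homomorphisms of bounded lattices. Suppose that $\delta'_c\wedge\kappa'_d\leq\delta'_b\vee\kappa'_a$ whenever \eqref{star} holds. Then there is a unique lattice homomorphism $\pp_R^1\to K$ with $\delta_a\mapsto\delta'_a$ and $\kappa_a\mapsto\kappa'_a$ for all $a\in P$.
\end{proposition}
\begin{proof}
By \ref{generators}, it suffices to show that an inequality $\sigma\leq\tau$ between lattice terms in the generators which holds in $\pp_R^1$ also holds in $K$. Rewrite $\sigma$ as a join of terms $\delta_c\wedge\kappa_d$, and $\tau$ as a meet of terms $\delta_b+\kappa_a$. This uses only distributivity and the fact that $\delta$ and $\kappa$ are homomorphisms of bounded lattices, so it is equally valid in $K$. Now $\sigma\leq\tau$ says that each term of the join lies below each term of the meet, and \ref{order} applies.
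\end{proof}

The rest of this section is needed only for the transfer theorem. By \ref{pinj} and \ref{test}, the points of $\Zg(R)$ are the hulls of the prime filters of $\pp_R^1$. We must decide when two prime filters have the same hull.

\begin{lemma}\label{link}
Let $N\in\Zg(R)$. Then $N$ is an $R_\mm$-module for some $\mm$. For any non-zero $m,n\in N$, there are $r,s\in R$ such that $mr\neq0$ and $\pp_N(mr)=\pp_N(ns)$.
\end{lemma}
\begin{proof}
Since $\End N$ is local, the elements of $R$ which act non-invertibly on $N$ form a proper ideal. Take $\mm$ containing it. Note also that the subgroups $\phi(N)$ form a chain. For if $m_1\in\phi(N)\setminus\psi(N)$ and $m_2\in\psi(N)\setminus\phi(N)$, then $m_1+m_2$ satisfies $\phi+\psi$ but neither $\phi$ nor $\psi$, although its pp-type is prime.

No $f\in\End N$ fixes $m$ and kills $n$, since then neither $f$ nor $1-f$ would be invertible. By \ref{pinj}(1), some pp formula $\theta(x,y)$ holds of $(m,n)$ but not of $(m,0)$. Write $\theta$ as $\exists\overline z\ \overline zA=(x,y)B$. Over the valuation domain $R_\mm$, the matrix $A$ can be diagonalised by invertible row and column operations. So, on $N$, $\theta$ is equivalent to a conjunction of formulae $w\,|\,xr-ys$. After clearing denominators, $w,r,s\in R$.

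One of these conjuncts fails at $(m,0)$. Thus $mr-ns\in Nw$, while neither $mr$ nor $ns$ lies in $Nw$. If $\phi(N)$ contains one of $mr$ and $ns$, then $\phi(N)\nsubseteq Nw$. Hence $\phi(N)\supseteq Nw$, and $\phi(N)$ contains the other as well.
\end{proof}

For a prime filter $p$ of $\pp_R^1$ and $a\in\Gamma^+$, define the \textbf{shift}
\[p_a:=\{\phi\in\pp_R^1\st\phi(xr)\in p\text{ for all }r\in a\}.\]

\begin{lemma}\label{shift}
Let $p$ and $q$ be prime filters of $\pp_R^1$ and let $a\in\Gamma^+$.
\begin{enumerate}
\item The filter $p_a$ is prime or improper. For $b\in P$,
\[\kappa_b\in p_a\iff\kappa_{a+b}\in p,\qquad\qquad\delta_b\in p_a\iff\delta_{(b-a)^+}+\kappa_a\in p.\]
\item $N(p)\cong N(q)$ if and only if there are $c,d\in\Gamma^+$ such that $p_c$ and $q_d$ are equal and proper.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $m$ realise $p$ in $N:=N(p)$, and choose $\mm$ so that $N$ is an $R_\mm$-module. Take $r\in a$ and $s\in b$ which generate $aR_\mm$ and $bR_\mm$. Then $p_a=\pp_N(mr)$. So $p_a$ is either improper or prime with hull $N$. Both sides of the first equivalence say that $mrs=0$. If $s=rs'$ with $s'\in R_\mm$, the second says that $mr\in Ns'r$ if and only if $m\in Ns'+\ann_N(r)$, which is clear. Otherwise $r\in sR_\mm$, and both of its sides are true.

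(2) We have just seen that a proper shift of $p$ has hull $N(p)$, which gives one direction. For the other, realise $p$ and $q$ by elements $m$ and $n$ of a single $N\in\Zg(R)$. Take $r,s$ as in \ref{link}, and put $c:=v(r)$ and $d:=v(s)$.
\end{proof}

\begin{theorem}\label{transfer}
Let $R$ and $S$ be Pr\"ufer domains and let $t:\Gamma(S)\to\Gamma(R)$ be an isomorphism of lattice ordered groups. Set $t(\infty):=\infty$. There is a lattice isomorphism $\lambda:\pp_S^1\to\pp_R^1$ with $\lambda\delta_a=\delta_{t(a)}$ and $\lambda\kappa_a=\kappa_{t(a)}$. There is also a homeomorphism $\rho:\Zg(R)\to\Zg(S)$ satisfying $\rho^{-1}(\phi/\psi)=(\lambda\phi/\lambda\psi)$ for all $\phi,\psi\in\pp_S^1$.
\end{theorem}
\begin{proof}
Both $t$ and $t^{-1}$ preserve \eqref{star}, so \ref{order} and \ref{presentation} give $\lambda$ and its inverse. By \ref{generators}, a prime or improper filter is determined by the generators it contains. Hence \ref{shift}(1) gives $\lambda(p_a)=(\lambda p)_{t(a)}$ for each prime filter $p$ of $\pp_S^1$. By \ref{shift}(2), the rule $\rho(N(\lambda p)):=N(p)$ is therefore a well-defined bijection.

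A point lies in $(\phi/\psi)$ exactly when it is the hull of a prime filter which contains $\phi$ and not $\psi$. So $\rho^{-1}(\phi/\psi)=(\lambda\phi/\lambda\psi)$. Thus $\rho$ matches the two bases of open sets, and it is a homeomorphism.
\end{proof}

\section{Preliminaries II}\label{SPreII}

\noindent
Let $K$ be a non-trivial bounded modular lattice. Following \cite[Ch.~10]{PreBlue}, define congruences $\sim_\alpha$ on $K$ for all ordinals $\alpha$. Let $\sim_0$ be equality, and take unions at limit ordinals. Let $\sim_{\alpha+1}$ be generated by $\sim_\alpha$ and the pairs $a\leq b$ for which the image of $[a,b]$ in $K/{\sim_\alpha}$ has at most two elements. Define $\approx_\alpha$ in the same way, with ``is a chain'' in place of ``has at most two elements''.

The \textbf{m-dimension} $\mdim K$ is the least $\alpha$ such that $\sim_{\alpha+1}$ identifies the top and bottom of $K$. The \textbf{breadth} $\br K$ is defined likewise from $\approx_{\alpha+1}$. If there is no such $\alpha$, the dimension is undefined, and in inequalities we count it as larger than every ordinal. We use the following elementary facts, see \cite[Ch.~10]{PreBlue}.
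\begin{enumerate}
\item[(D1)] For $a\leq b$, we have $a\sim_{\alpha+1}b$ if and only if the image of $[a,b]$ in $K/{\sim_\alpha}$ has finite length.
\item[(D2)] For $a\leq b$, whether $a\sim_\alpha b$ depends only on the isomorphism type of $[a,b]$. (By (D1) and induction, $\sim_\alpha$ restricts on each interval to the relation $\sim_\alpha$ of that interval.)
\item[(D3)] We have $\br K\leq\mdim K$, and neither dimension increases on passing to a quotient.
\end{enumerate}

For a space $X$, let $X^{(\alpha)}$ be its $\alpha$th Cantor-Bendixson derivative. The rank $\rk x$ of a point $x$ is the least $\alpha$ with $x\notin X^{(\alpha+1)}$. If $X$ is compact and non-empty, $\CB X$ is the least $\alpha$ with $X^{(\alpha+1)}=\emptyset$.

The parenthetical clauses in the Main Theorem come from two general results. A modular lattice has width if and only if it has breadth \cite[10.7]{PreBlue}. For any ring whose lattice of pp-$1$-formulae is distributive, the m-dimension of that lattice equals the Cantor-Bendixson rank of the Ziegler spectrum \cite[3.4]{PunKG}.

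A non-zero module is \textbf{superdecomposable} if none of its direct summands is indecomposable. Given a proper filter $p$, a formula $\psi\notin p$ is \textbf{large} in $p$ if, whenever $\theta_1,\theta_2\geq\psi$ lie outside $p$, some $\sigma\in p$ has $\sigma\wedge\theta_1+\sigma\wedge\theta_2\notin p$.

\begin{theorem}\cite[7.1, 7.6]{Zie}\label{ziegler}
Over any ring, the following hold.
\begin{enumerate}
\item If the lattice of pp-$1$-formulae has width, then no pure-injective module is superdecomposable.
\item If no formula is large in the proper filter $p$, then $N(p)$ is superdecomposable.
\end{enumerate}
\end{theorem}

In particular, $\psi$ is not large in $p$ if there are $\theta_1,\theta_2\geq\psi$ outside $p$ with $\theta_1+\theta_2\in p$. This is because $\pp_R^1$ is distributive.

\section{Dimensions on distributive lattices}\label{SDist}

\noindent
Let $K$ be a non-trivial bounded distributive lattice. Its prime filters form a closed subspace $X(K)$ of $\{0,1\}^K$, and hence a Boolean space. By Stone's representation theorem, see \cite[Ch.~11]{DP}, the map
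\[a\mapsto\widehat a:=\{F\in X(K)\st a\in F\}\]
embeds $K$ in the Boolean algebra $\Clop X(K)$ of clopen sets, and its image generates that Boolean algebra. Moreover, $X(\Clop Y)\cong Y$ for each Boolean space $Y$.

\begin{lemma}\label{stone}
We have $\mdim K=\CB X(K)$.
\end{lemma}
\begin{proof}
Put $X:=X(K)$. We show by induction that $a\sim_\alpha b$ if and only if $\widehat a\cap X^{(\alpha)}=\widehat b\cap X^{(\alpha)}$. The lemma follows on taking $a$ and $b$ to be the bottom and top of $K$. Both relations are congruences, so we may assume $a\leq b$. The second then says that the clopen set $U:=\widehat b\setminus\widehat a$ misses $X^{(\alpha)}$.

The case $\alpha=0$ is Stone's theorem, and the limit case follows from compactness of $U$. Assume the claim for $\alpha$ and let $Z:=U\cap X^{(\alpha)}$. The image of $[a,b]$ in $K/{\sim_\alpha}$ is then isomorphic to the lattice of sets $\widehat c\cap Z$ with $c\in[a,b]$. These sets separate the points of $Z$, because $c$ and $(c\vee a)\wedge b$ belong to the same members of $U$ for any $c\in K$. A distributive lattice of finite length is finite. So, by (D1), $a\sim_{\alpha+1}b$ if and only if $Z$ is finite. Since $Z$ is compact and is open in the Hausdorff space $X^{(\alpha)}$, it is finite if and only if it misses $X^{(\alpha+1)}$.
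\end{proof}

From now on $X:=X(P)$, so that $\CB X=\mdim P$. We write $\oplus$ for the natural sum of ordinals, which is strictly increasing in each argument.

\begin{proposition}\label{product}
If $P$ has m-dimension $\alpha$, then $\mdim\pp_R^1\leq\alpha\oplus\alpha$.
\end{proposition}
\begin{proof}
Consider the map
\[X(\pp_R^1)\to X\times X,\qquad p\mapsto\bigl(\{a\st\kappa_a\in p\},\ \{a\st\delta_a\notin p\}\bigr).\]
It is well-defined by \ref{test}, it is continuous, and it is injective by \ref{generators}. As both spaces are compact and Hausdorff, it is an embedding.

Each $x\in X$ has a neighbourhood in which all other points have smaller rank. Taking products of such neighbourhoods, induction gives $\rk(x,y)\leq\rk x\oplus\rk y$ in $X\times X$. Hence $\CB X(\pp_R^1)\leq\alpha\oplus\alpha$, and \ref{stone} applies.
\end{proof}

\section{Superdecomposable pure-injective modules}\label{SSuper}

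\noindent
The next result is the key to both remaining uses of $X$. In terms of the embedding in \ref{product}, it says that $X(\pp_R^1)$ contains the diagonal of $X\times X$.

\begin{proposition}\label{boolean}
There is a surjective lattice homomorphism $h:\pp_R^1\to\Clop X$ with
\[h(\kappa_a)=\widehat a\qquad\text{and}\qquad h(\delta_a)=X\setminus\widehat a\qquad\text{for all }a\in P.\]
\end{proposition}
\begin{proof}
By \ref{presentation}, we need \eqref{star} to imply $\widehat d\setminus\widehat c\subseteq(X\setminus\widehat b)\cup\widehat a$. This inclusion is equivalent to $b\wedge d\leq a\vee c$, which is trivial if $a$ or $c$ is $\infty$. Otherwise \eqref{star} gives $(b-c)\wedge(d-a)\leq0$, and so
\[(b\wedge d)-(a\vee c)\leq(b-c)\wedge(d-a)\leq0.\]
The map $h$ is onto because the sets $\widehat a$ and their complements generate $\Clop X$ as a lattice.
\end{proof}

\begin{theorem}\label{superdec}
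If $P$ does not have m-dimension, then $R$ has a superdecomposable pure-injective module.
\end{theorem}
\begin{proof}
By \ref{stone}, the derivatives of $X$ stabilise at a non-empty set $Y$ without isolated points. Consider the proper filter
\[p:=\{\phi\in\pp_R^1\st Y\subseteq h(\phi)\}.\]
Let $\psi\notin p$. Then $Y\setminus h(\psi)$ is non-empty and open in $Y$, so it contains two distinct prime filters $F$ and $G$. We may suppose that there is $a\in F\setminus G$. Put $\theta_1:=\psi+\delta_a$ and $\theta_2:=\psi+\kappa_a$. Then $F\notin h(\theta_1)$ and $G\notin h(\theta_2)$, so $\theta_1,\theta_2\notin p$. But $h(\theta_1+\theta_2)=X$, so $\theta_1+\theta_2\in p$. Thus no formula is large in $p$, and $N(p)$ is superdecomposable by \ref{ziegler}(2).
\end{proof}

\section{The value of the breadth}\label{SBreadth}

\noindent
In this section $\sim_\alpha$ refers to the m-dimension congruences on $P$, and $\approx_\alpha$ to the breadth congruences on $\pp_R^1$.

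\begin{proposition}\label{collapse}
If $a\sim_\alpha b$, then $\delta_a\approx_\alpha\delta_b$ and $\kappa_a\approx_\alpha\kappa_b$.
\end{proposition}
\begin{proof}
We use induction on $\alpha$. The zero and limit cases are clear. Assume the statement for $\alpha$ and work in the distributive lattice $L:=\pp_R^1/{\approx_\alpha}$, keeping the same names for the generators.

The pairs which satisfy the conclusion for $\alpha+1$ form a congruence on $P$ containing $\sim_\alpha$. So it is enough to take $a<b$ such that each element of $[a,b]$ is $\sim_\alpha$-equivalent to $a$ or to $b$, and to show that $[\delta_b,\delta_a]$ and $[\kappa_a,\kappa_b]$ are chains in $L$. Write $b=a+e$ with $e\in P$.

\smallskip
\noindent\textbf{Claim:} Let $s,t\in P$. After interchanging $s$ and $t$ if necessary, we have in $L$
\begin{equation}\tag{$\dagger$}\label{dagger}
\delta_a\wedge\kappa_s\leq\delta_b+\kappa_t\qquad\text{and}\qquad\delta_t\wedge\kappa_b\leq\delta_s+\kappa_a.
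\end{equation}

Both inequalities are trivial when $t=\infty$, so suppose $s,t\in\Gamma^+$. Put
\[f:=e\wedge((s\vee t)-t)\qquad\text{and}\qquad g:=e\wedge((s\vee t)-s).\]
Then $f,g\in\Gamma^+$ and $f\wedge g=0$. So $a+f$ and $a+g$ lie in $[a,b]$ and have meet $a$. One of them is therefore $\sim_\alpha$-equivalent to $a$, and by symmetry we may assume that $a+f\sim_\alpha a$. Translation gives $[a,a+f]\cong[t,t+f]$, so $t+f\sim_\alpha t$ by (D2).

By the induction hypothesis, we may now replace the subscripts $a$ and $t$ in \eqref{dagger} by $a+f$ and $t+f$. For each of the two resulting inequalities, condition \eqref{star} reads
\[(a+f)+\bigl((t+e)\wedge s\bigr)\leq(a+f)+(t+f).\]
This holds because $t+f=(t+e)\wedge(s\vee t)$. So \ref{order} proves the claim.

\smallskip
The map $\pi(\phi):=(\phi\wedge\delta_a)+\delta_b$ is a lattice homomorphism from $L$ onto $[\delta_b,\delta_a]$. By the induction hypothesis, each $\pi(\delta_s)=\delta_{(s\vee a)\wedge b}$ is an endpoint of this interval. Applying $\pi$ to the first inequality in \eqref{dagger} gives $\pi(\kappa_s)\leq\pi(\kappa_t)$, so the elements $\pi(\kappa_s)$ are pairwise comparable. By \ref{generators}, $[\delta_b,\delta_a]$ is generated by a chain, and hence it is a chain.

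In the same way, $\phi\mapsto(\phi\wedge\kappa_b)+\kappa_a$ maps $L$ onto $[\kappa_a,\kappa_b]$. It sends each $\kappa_s$ to an endpoint. By the second inequality in \eqref{dagger}, it sends the $\delta_s$ to pairwise comparable elements. So $[\kappa_a,\kappa_b]$ is also a chain.
\end{proof}

\begin{theorem}\label{breadth}
We have $\br\pp_R^1=\mdim P$, each side being defined exactly when the other is.
\end{theorem}
\begin{proof}
If $\mdim P=\alpha$, then $0\sim_{\alpha+1}\infty$. So $\delta_0\approx_{\alpha+1}\delta_\infty$ by \ref{collapse}, that is, $\br\pp_R^1\leq\alpha$.

For the reverse inequality, note that intervals and quotients of Boolean lattices are Boolean, and a Boolean chain has at most two elements. So breadth and m-dimension agree on Boolean lattices. By \ref{boolean}, (D3) and two applications of \ref{stone},
\[\br\pp_R^1\geq\br\Clop X=\mdim\Clop X=\CB X=\mdim P.\qedhere\]
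\end{proof}

\begin{proof}[Proof of the Main Theorem]
The implication (4)$\Rightarrow$(2) is \ref{product}, (2)$\Rightarrow$(1) is (D3), (1)$\Rightarrow$(3) is \ref{ziegler}(1), and (3)$\Rightarrow$(4) is \ref{superdec}. The value of the breadth is given by \ref{breadth}.
\end{proof}

The argument also bounds the rank of the Ziegler spectrum. If $\mdim\Gamma(R)^+_\infty=\alpha$, then \ref{breadth}, (D3) and \ref{product} give
\[\alpha\leq\mdim\pp_R^1=\CB\Zg(R)\leq\alpha\oplus\alpha.\]
The upper bound is the foundation rank of $(\alpha,\alpha)$ among pairs of ordinals, which is the bound obtained in \cite[\S7]{Gre} and written there as $\alpha\cdot2$.

\begin{thebibliography}{Pun03}

\bibitem[DP02]{DP}
B.~A. Davey and H.~A. Priestley.
\emph{Introduction to lattices and order}.
Second edition, Cambridge University Press, 2002.

\bibitem[EH95]{EH}
P.~C. Eklof and I.~Herzog.
Model theory of modules over a serial ring.
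\emph{Ann. Pure Appl. Logic}, 72:145--176, 1995.

\bibitem[FS01]{FS}
L.~Fuchs and L.~Salce.
\emph{Modules over non-Noetherian domains}.
Math. Surveys Monogr. 84, American Mathematical Society, 2001.

\bibitem[Gre22]{Gre}
L.~Gregory.
Dimensions on lattice ordered abelian groups and model theory of modules over Pr\"ufer domains.
arXiv:2202.08339, 2022.

\bibitem[Mis84]{Mis}
M.~Mislove.
When are order scattered and topologically scattered the same?
In \emph{Orders: description and roles}, North-Holland, 1984.

\bibitem[Pre88]{PreBlue}
M.~Prest.
\emph{Model theory and modules}.
London Math. Soc. Lecture Note Ser. 130, Cambridge University Press, 1988.

\bibitem[Pre09]{PSL}
M.~Prest.
\emph{Purity, spectra and localisation}.
Encyclopedia Math. Appl. 121, Cambridge University Press, 2009.

\bibitem[Pun01]{PunSerial}
G.~Puninski.
\emph{Serial rings}.
Kluwer, 2001.

\bibitem[Pun03]{PunKG}
G.~Puninski.
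The Krull-Gabriel dimension of a serial ring.
\emph{Comm. Algebra}, 31:5977--5993, 2003.

\bibitem[PT15]{PT}
G.~Puninski and C.~Toffalori.
Some model theory of modules over B\'ezout domains. The width.
\emph{J. Pure Appl. Algebra}, 219:807--829, 2015.

\bibitem[Trl96]{Trl}
J.~Trlifaj.
Two problems of Ziegler and uniform modules over regular rings.
In \emph{Abelian groups and modules}, Lecture Notes in Pure and Appl. Math. 182, Dekker, 1996.

\bibitem[War70]{War}
R.~B. Warfield, Jr.
Decomposability of finitely presented modules.
\emph{Proc. Amer. Math. Soc.}, 25:167--172, 1970.

\bibitem[Zie84]{Zie}
M.~Ziegler.
Model theory of modules.
\emph{Ann. Pure Appl. Logic}, 26:149--213, 1984.

\end{thebibliography}

\end{document}
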